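\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemat}{Lemma}[section]
\newtheorem{tw}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{uwaga}{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\bep}{\boldsymbol{\varepsilon}^{\mathbf p}}
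\newcommand{\Tr}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iot}{\int_0^t\!\!\int_\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Norton-Hoff-type models with inertia and thermal expansion]{Thermo-visco-elasticity for Norton-Hoff-type models with inertia and thermal expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the motion of a three-dimensional thermo-visco-elastic body with a flow rule of Norton-Hoff type. Inertia, the linear thermal stress and the nonlinear adiabatic term are all retained, and no Kelvin-Voigt viscosity is added. For all data of finite energy and entropy we construct global weak solutions free of Young measures and defect measures. The flow rule holds almost everywhere, and the heat equation and the balances of energy and entropy hold as equalities. We require growth of the conductivity or of the heat capacity at high temperatures. A superlinear conductivity suffices for every Norton-Hoff exponent. In an isotropic body the inelastic dissipation yields a hidden regularity of the velocity. In explicit ranges of the exponent, this covers a constant heat capacity with a conductivity of order $\theta^\beta$, $\beta>\frac13$, and a constant conductivity with a growing heat capacity. Under additional assumptions we prove convergence to equilibrium. The case in which both coefficients are constant remains open.
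\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a solid which vibrates, creeps and conducts heat. Creep produces heat, the heated material expands, and the expansion drives the motion. The body occupies a bounded Lipschitz domain $\Omega\subset\R^3$ and has unit density. Its displacement $\bu$, absolute temperature $\theta$ and visco-elastic strain $\bep$ are governed by
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\bu_{tt}-\dv(\bT-\alpha\theta\bI)&=\bff,\\
\bT&=\bD(\be(\bu)-\bep),\\
\bep_t&=\bG(\theta,\bT^d),\\
e(\theta)_t-\dv(\kappa(\theta)\nabla\theta)+\alpha\theta\dv\bu_t&=\bT^d:\bG(\theta,\bT^d)
\end{aligned}
\right.
\qquad\text{in }\Omega\times(0,\infty).
\end{equation}
Here $\mathcal S^3$ denotes the symmetric $3\times3$ matrices, $\mathcal S^3_d$ the traceless ones, $\bT^d$ the traceless part of $\bT$, and $\be(\bu)$ the symmetric gradient. The elasticity operator $\bD$ on $\mathcal S^3$ is constant, symmetric and positive definite. The constant $\alpha\in\R$ measures the thermal expansion. The conductivity is $\kappa$, the heat capacity is $c$, and $e(\theta)=\int_0^\theta c(\tau)\,d\tau$.

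\begin{ass}\label{assG}
The function $\bG:[0,\infty)\times\mathcal S^3_d\to\mathcal S^3_d$ is continuous and $\bG(\theta,0)=0$. There are $p\ge2$ and $C>0$ such that for all values of the arguments
\begin{itemize}
\item[a)] $(\bG(\theta,\bxi_1)-\bG(\theta,\bxi_2)):(\bxi_1-\bxi_2)\ge0$;
\item[b)] $|\bG(\theta,\bxi)|\le C(1+|\bxi|)^{p-1}$;
\item[c)] if $p>2$, then $\bG(\theta,\bxi):\bxi\ge C^{-1}|\bxi|^p-C$.
\end{itemize}
\end{ass}

This contains the class considered by Gwiazda, Klawe and \'Swierczewska-Gwiazda \cite{GKS}, whose prototype is the Norton-Hoff law $g(\theta)|\bxi|^{p-2}\bxi$. It also contains overstress laws and the case $\bG=0$.

\begin{ass}\label{assH}
The functions $c,\kappa$ are continuous on $[0,\infty)$, and for some $m\ge1$, $\beta\ge0$
\[
C^{-1}(1+\theta)^{m-1}\le c(\theta)\le C(1+\theta)^{m-1},\qquad
C^{-1}(1+\theta)^{\beta}\le\kappa(\theta)\le C(1+\theta)^{\beta}.
\]
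Moreover, one of the following conditions holds:
\begin{itemize}
\item[(A)] $\beta>1$;
\item[(B)] $\beta\le1$, the body is isotropic, that is $\bD\bxi=d_1\bxi^d+d_2(\tr\bxi)\bI$, and
\begin{equation}\label{range}
2+\frac{1-\beta}{\gamma}<p<1-\beta+2\gamma,\qquad\text{where }\ \gamma=\max\Big\{\beta+\frac m3,\,3\beta\Big\}.
\end{equation}
\end{itemize}
\end{ass}

The body is clamped and insulated, and its initial state is prescribed:
\begin{equation}\label{ibc}
\bu=0,\quad \kappa(\theta)\frac{\partial\theta}{\partial\boldsymbol n}=0\quad\text{on }\partial\Omega,\qquad
(\bu,\bu_t,\bep,\theta)|_{t=0}=(\bu_0,\bv_0,\bep_0,\theta_0).
\end{equation}

Assumption \ref{assH} allows $c$ and $\kappa$ to be arbitrary positive continuous functions on any bounded range of temperatures. It covers the following models.
\begin{itemize}
\item Constant heat capacity and $\beta>1$, for instance the radiative law $\kappa=\kappa_0+\kappa_1\theta^3$, with every $p\ge2$.
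\item Constant heat capacity, $\frac13<\beta\le1$ and $2+\frac{1-\beta}{3\beta}<p<1+5\beta$. An increasing affine conductivity is admissible for $2<p<6$.
\item Constant conductivity and $2+\frac3m<p<1+\frac{2m}3$. Every $p>2$ is admissible for large $m$.
\item Constant heat capacity and conductivity, with $\alpha\theta$ replaced in \eqref{sys} by $F(\theta)$, where $F\in C^1$, $F(0)=0$ and $F'$ is comparable to $(1+\theta)^{a-1}$, $a>0$. Taking $F(\theta)$ as the new temperature gives \eqref{sys} with $m=\beta+1=1/a$. Thus $a<\frac12$ is admissible for all $p$, and $\frac12\le a<\frac34$ for an interval of $p$.
\end{itemize}

System \eqref{sys} with constant $c$ and $\kappa$ is, up to a shift of the temperature, the complete model from which \cite{GKS} starts. Existence is proved there after two simplifications: the acceleration is dropped and $\alpha=0$. Without thermal expansion the mechanical energy is estimated independently of the temperature. Once $\alpha\neq0$, heat can be turned back into work, so the conservation of energy no longer bounds the inelastic dissipation. Moreover, the energy does not control $\dv\bu_t$. The later papers \cite{CO,GKO,Ow21} on the Norton-Hoff law remain quasi-static.

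Most results with both inertia and thermal expansion rely on Kelvin-Voigt viscosity, see Bartels and Roub\'\i\v cek \cite{BR}, Roub\'\i\v cek \cite{Rou}, Rossi \cite{Ros} and Winkler \cite{Win}. Condition (A) is the hypothesis under which \cite{Ros}, following \cite{FPR}, obtains viscous solutions that satisfy entropy and energy inequalities. The heat equation itself is obtained there under a stronger condition.

The closest results without viscosity are the following. For $\bG=0$, Cie\'slak, Muha and Trifunovi\'c \cite{CMT} treat constant and power-like coefficients. Their solutions satisfy an energy inequality and an entropy balance with a defect measure. Cie\'slak, Owczarek and Wielgos \cite{COW} treat constant coefficients and monotone $\bG$ of linear growth. In their solutions the temperature and the entropy production are measures, and $\bG$ is replaced by its average with respect to a Young measure. Owczarek \cite{Ow26} develops a generalized formulation for the dynamic Prandtl-Reuss model. To our knowledge, for the inviscid multi-dimensional dynamic problem with a linear thermal stress and large data, neither a nonlinear flow rule nor the heat equation has been identified before. We do both, at the price of Assumption \ref{assH}.

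The proof has two main ingredients. The first is a \emph{reverse energy inequality}. Weak limits of approximations cannot gain energy, and we show that the entropy inequality prevents them from losing it. This forces strong convergence and removes all defects at once. The second ingredient is needed under (B), where we have no $L^2$ bound on $\nabla\theta$. The flow rule and the momentum balance together form an overdetermined elliptic system in space-time. Through it the Norton-Hoff dissipation controls the velocity and takes over the role of a viscosity.

We use several known ideas. The entropy formulation comes from \cite{FN,CMT}, and the estimates on level sets from Boccardo and Gallou\"et \cite{BG}. For renormalization see \cite{BM}; the entropy equality and a renormalized entropy inequality for viscous fluids are studied in \cite{ABK1,ABK2}. Closing a chain of inequalities by a one-sided chain rule is familiar from gradient flows \cite{AGS}. Integral representations for overdetermined systems go back to Smith \cite{Sm} and Reshetnyak \cite{Re}.

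We write $\bv=\bu_t$, $Q_T=\Omega\times(0,T)$, $p'=p/(p-1)$ and $\Tr_k(\theta)=\min\{\theta,k\}$. The space $L^a(0,T;X(\Omega))$ is abbreviated to $L^aX$. The data are assumed to satisfy, for every $T>0$,
\begin{equation}\label{data}
\bu_0\in W^{1,2}_0,\quad \bv_0\in L^2,\quad \bep_0\in L^2(\Omega,\mathcal S^3_d),\quad
\theta_0>0,\quad e(\theta_0),\,\ln\theta_0\in L^1,\quad \bff\in L^1L^2 .
\end{equation}

\begin{defi}\label{def}
A triple $(\bu,\bT,\theta)$ is a weak solution to \eqref{sys}, \eqref{ibc} if $\theta>0$ a.e., if for every $T>0$
\begin{gather*}
\bu\in L^\infty W^{1,p'}_0,\qquad \bv,\bT\in C_w([0,T];L^2),\qquad \bT^d\in L^p(Q_T),\\
\theta\in L^\infty L^m\cap L^2(Q_T),\qquad \ln\theta\in L^\infty L^1\cap L^2W^{1,2},\qquad \kappa(\theta)\nabla\theta\in L^1(Q_T),
\end{gather*}
and if the following holds. The momentum balance is satisfied in the sense of distributions, $\bu(0)=\bu_0$, $\bv(0)=\bv_0$, and
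\[
\bT=\bD(\be(\bu)-\bep),\qquad \bep(t)=\bep_0+\int_0^t\bG(\theta,\bT^d)\,d\tau\qquad\text{a.e.}
\]
Finally, for all $\varphi\in C_c^\infty(\overline\Omega\times[0,\infty))$,
\begin{equation}\label{heat}
\iint\big(-e(\theta)\varphi_t+\kappa(\theta)\nabla\theta\cdot\nabla\varphi-\bT^d:\bG(\theta,\bT^d)\varphi\big)-\io e(\theta_0)\varphi(0)
=\alpha\lim_{k\to\infty}\iint\bv\cdot\nabla(\Tr_k(\theta)\varphi).
\end{equation}
\end{defi}

Under (A) our solutions have $\theta\in L^2W^{1,2}$, and the limit in \eqref{heat} is simply $\iint\bv\cdot\nabla(\theta\varphi)$. Put
\[
s(\theta)=\int_1^\theta\frac{c(\tau)}{\tau}\,d\tau,\qquad
\mathcal M(t)=\frac12\io\big(|\bv|^2+\bD^{-1}\bT:\bT\big),\qquad
\mathcal E(t)=\mathcal M(t)+\io e(\theta),
\]
and let $\mathcal M_0,\mathcal E_0$ be the values determined by the data.

\begin{tw}\label{main}
Let Assumptions \ref{assG} and \ref{assH} hold, and let the data satisfy \eqref{data}. Then there exists a global weak solution to \eqref{sys}, \eqref{ibc}. It satisfies
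\begin{equation}\label{energy}
\mathcal E(t)=\mathcal E_0+\iot\bff\cdot\bv\qquad\text{for a.e. }t>0,
\end{equation}
and, in the sense of distributions and with locally integrable densities, fluxes and sources,
\begin{align}
\Big(\tfrac12|\bv|^2+\tfrac12\bD^{-1}\bT:\bT+e(\theta)\Big)_t-\dv\big((\bT-\alpha\theta\bI)\bv+\kappa(\theta)\nabla\theta\big)&=\bff\cdot\bv,\label{locen}\\
\big(s(\theta)+\alpha\dv\bu\big)_t-\dv\frac{\kappa(\theta)\nabla\theta}{\theta}&=\frac{\kappa(\theta)|\nabla\theta|^2}{\theta^2}+\frac{\bT^d:\bG(\theta,\bT^d)}{\theta}.\label{entr}
\end{align}
\end{tw}

The absence of defects lets us show that in an isolated body all mechanical energy eventually becomes heat.

\begin{tw}\label{long}
Assume in addition that $\bff=0$, the body is isotropic, $p\le6$, $m<3(1+\beta)$ and $\bG(\theta,\bxi):\bxi\ge C^{-1}|\bxi|^p$. Define $\theta_\infty$ by $|\Omega|e(\theta_\infty)=\mathcal E_0$. Then the solution constructed in Theorem \ref{main} satisfies
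\[
\operatorname*{ess\,lim}_{t\to\infty}\big(\|\bv(t)\|_{L^2}+\|\bT(t)\|_{L^2}+\|e(\theta(t))-e(\theta_\infty)\|_{L^1}\big)=0 .
\]
\end{tw}

\begin{uwaga}
The case $m=1$, $\beta=0$, $\alpha\ne0$ is not covered, and we prove nothing about uniqueness. The following heuristic indicates the difficulty. For $m=1$, a unit of energy in a ball of radius $\rho$ gives $\theta\sim\rho^{-3}$ and an adiabatic sound speed of order $\theta^{1/2}$. If $\beta<\frac16$, conduction is negligible on the resulting time scale, and one faces a multi-dimensional quasilinear hyperbolic system.
\end{uwaga}

Section \ref{phys} derives the balance laws in the form in which we use them. Theorem \ref{main} is proved in Section \ref{proof} and Theorem \ref{long} in Section \ref{prooflong}. The two appendices contain the hidden regularity of the velocity and a one-sided chain rule.

\section{The physical model and its balance laws}\label{phys}

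\subsection{Origin of the model}
With the elastic strain $\bxi=\be(\bu)-\bep$, the free energy is
\[
\tfrac12\bD\bxi:\bxi-\alpha\theta\tr\bxi+e(\theta)-\theta s(\theta).
\]
It yields the Cauchy stress $\bT-\alpha\theta\bI$, the entropy $s(\theta)+\alpha\dv\bu$ and the internal energy $\frac12\bD^{-1}\bT:\bT+e(\theta)$. The balances of momentum and energy, together with the Fourier law, give \eqref{sys}.

\subsection{Thermodynamical completeness}
The computations of this subsection apply to solutions with bounded $\nabla\bv$ and $\bT$ and with $\theta$ between positive constants. Write
\[
P=\bT^d:\bG(\theta,\bT^d)\ge0,\qquad \bq=\sqrt{\kappa(\theta)}\,\nabla\ln\theta .
\]
Let $\mathcal H$ be the set of continuous functions on $[0,\infty)$ which consist of finitely many affine pieces and are constant near infinity. For $h\in\mathcal H$ put $s_h(\theta)=\int_1^\theta h(\tau)c(\tau)\tau^{-1}d\tau$. Testing the heat equation with $h(\theta)\varphi/\theta$, where $\varphi\in C_c^\infty(\overline\Omega\times[0,\infty))$, gives the renormalized entropy balance
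\begin{equation}\label{ren}
-\iint s_h(\theta)\varphi_t-\io s_h(\theta_0)\varphi(0)+\iint\big(\sqrt{\kappa(\theta)}\,\bq-\alpha\bv\big)\cdot\nabla(h(\theta)\varphi)=\iint\Big(|\bq|^2+\frac P\theta\Big)h(\theta)\varphi .
\end{equation}
For $h=1$ this is \eqref{entr}, and in particular
\begin{equation}\label{globentr}
\io s(\theta(t))-\io s(\theta_0)=\iot\Big(|\bq|^2+\frac P\theta\Big).
\end{equation}
For $k>0$ define
\[
e_k(\theta)=\int_0^\theta\Tr_k(\tau)\frac{c(\tau)}\tau\,d\tau,\qquad
\Phi_k(t)=k\int_{\{\theta(t)>k\}}|\bq|^2,\qquad
W_k(t)=-\alpha\io\bv\cdot\nabla\Tr_k(\theta).
\]
Then $0\le e_k\le e$, and $e_k\uparrow e$ as $k\to\infty$. For fixed $k$, both $e_k(\theta)$ and $s(\theta)$ are $o(e(\theta))$ as $\theta\to\infty$. Choosing $h=\Tr_k$ and $\varphi=\varphi(t)$ in \eqref{ren}, we get for a.e. $t$
\begin{equation}\label{level}
\io e_k(\theta(t))-\io e_k(\theta_0)+\int_0^tW_k=\int_0^t\Phi_k+\iot\min\Big\{1,\frac k\theta\Big\}P .
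\end{equation}
The quantity $W_k$ is the power of the truncated thermal stress. Let $\K=\{1,2,4,\dots\}$, and let $W$ be the limit of $W_k$ as $k\to\infty$ in $\K$. The balance of mechanical energy reads
\begin{equation}\label{mech}
\mathcal M(t)-\mathcal M_0=\int_0^tW+\iot(\bff\cdot\bv-P).
\end{equation}
Adding to it the heat equation tested with $1$ gives \eqref{energy}.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Approximate solutions}
We construct a sequence $(\bu_n,\bT_n,\theta_n)$, defined at least for $0<t<n$, with conductivities $\kappa_n\ge\kappa$. The associated quantities carry the index $n$; in particular $\bq_n=\sqrt{\kappa_n(\theta_n)}\nabla\ln\theta_n$. The sequence has the following properties.
\begin{itemize}
\item[(P1)] $\bu_n\in L^\infty W_0^{1,p'}$, $\bu_n(0)=\bu_0$ and $\bD^{-1}\partial_t\bT_n+\bG(\theta_n,\bT_n^d)=\be(\bv_n)$. The momentum balance holds in the Galerkin sense in case (A), and in the sense of distributions in case (B).
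\item[(P2)] The identities \eqref{energy}, \eqref{ren} and \eqref{mech} hold, with $W^n_k\to W^n$ in $L^1(0,T)$. On bounded time intervals, $P_n$, $P_n/\theta_n$ and $|\bq_n|^2$ are integrable, and $\sup_{k\in\K}\int\Phi^n_k<\infty$.
\item[(P3)] The initial values of $\bv_n$ and $\bT_n$ converge in $L^2$, and those of $e(\theta_n)$ and $\ln\theta_n$ in $L^1$, to the prescribed ones.
\end{itemize}

\noindent{\it Case (A).} We take $\kappa_n=\kappa$ and discretize only the momentum balance, as in \cite{CMT}. Let $V_n\subset C_c^\infty(\Omega,\R^3)$ be increasing finite-dimensional spaces whose union is dense in $W^{1,2}_0$. Choose $\bv_{0,n}\in V_n$ and bounded $\bT_{0,n}$ converging in $L^2$ to $\bv_0$ and to $\bD(\be(\bu_0)-\bep_0)$. Put $\theta_{0,n}=\min\{n,\max\{\theta_0,1/n\}\}$.

\begin{lemat}
For these data there is a solution on $(0,n)$ of the system in which the momentum balance is tested with $V_n$ only. It has $\bv_n\in W^{1,1}(0,n;V_n)$ and bounded $\bT_n$. The temperature lies between positive constants, $\theta_n\in L^2W^{1,2}$ and $e(\theta_n)_t\in L^2(W^{1,2})'$.
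\end{lemat}

\begin{proof}
Fix $R>0$ and $(\bar\bv,\bar\theta)\in C([0,n];V_n)\times L^2(Q_n)$. Let $\bw(t)$ be the projection of $\bar\bv(t)$ onto the $L^2$ ball of radius $R$ in $V_n$. For a.e. $x$ solve
\[
\bD^{-1}\bT_t+\bG(|\bar\theta|,\bT^d)=\be(\bw),\qquad \bT(0)=\bT_{0,n}.
\]
A solution exists by the Carath\'eodory theorem. By monotonicity it is unique, is bounded by $C(n,R)$, and depends continuously on $(\bar\bv,\bar\theta)$ in $L^2(Q_n)$.

Next solve the Neumann problem
\[
e(\theta)_t-\dv(\kappa(\theta)\nabla\theta)+\alpha\theta\dv\bw=\bT^d:\bG(|\bar\theta|,\bT^d),\qquad\theta(0)=\theta_{0,n}.
\]
The source is bounded and nonnegative, $\dv\bw$ is bounded, and $\theta\le Ce(\theta)$. Spatially constant sub- and supersolutions therefore confine $\theta$ to a compact subset of $(0,\infty)$ that depends only on $n$ and $R$. After freezing $c$ and $\kappa$ outside this range, $e(\theta)$ and $\int_0^\theta\kappa$ are bi-Lipschitz functions of each other. Existence is then standard \cite{AL}, and uniqueness follows from the estimate of the difference of two enthalpies in $(W^{1,2})'$. The bounds for $e(\theta)$ in $L^2W^{1,2}$ and for $e(\theta)_t$ in $L^2(W^{1,2})'$ depend only on $n$ and $R$.

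Finally, define $\bv$ by the Galerkin momentum balance with these $\bT$ and $\theta$. The map $(\bar\bv,\bar\theta)\mapsto(\bv,\theta)$ is continuous and has relatively compact range, so it has a fixed point by the Schauder theorem. As long as $\|\bv\|_{L^2}\le R$, the fixed point satisfies \eqref{energy}, which bounds $\|\bv\|_{L^2}$ independently of $R$. For large $R$ we thus have $\bw=\bv$ on $[0,n]$.
\end{proof}

With $\bu_n=\bu_0+\int_0^t\bv_n$, the computations of Section \ref{phys} are legitimate, and (P1)--(P3) hold.

\smallskip
\noindent{\it Case (B).} The estimates will use the exact momentum balance, so we need a second level of approximation. The conductivity
\[
\kappa_n(\theta)=\kappa(\theta)+(\theta-n)_+^2
\]
satisfies (A) with the exponent $2$. We let $(\bu_n,\bT_n,\theta_n)$ be the solution for $\kappa_n$ and the given data, provided by case (A). The proof below is run first for case (A), and it shows that this solution satisfies (P1)--(P3).

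\subsection{The work of the thermal stress}\label{secwork}
Fix $T>0$ and write $Q=Q_T$. The results of this subsection will be applied both to the approximations and to their weak limit. Consider $\bu\in L^\infty W^{1,p'}_0$, $\bT$, a traceless $\bchi$, and $\theta>0$ with $\ln\theta\in L^2W^{1,2}$, such that
\begin{equation}\label{frame}
\begin{gathered}
\|\bv\|_{L^\infty L^2}+\|\bT\|_{L^\infty L^2}+\|\theta\|_{L^\infty L^m}+\|\bff\|_{L^1L^2}\le\Lambda,\\
Y:=1+\|\bT^d\|^p_{L^p(Q)}+\|\bchi\|_{L^{p'}(Q)}^{p'}+\sup_{k\in\K}\int_0^T\Phi_k<\infty .
\end{gathered}
\end{equation}
Here $\Phi_k$ may be computed with any conductivity not smaller than $\kappa$. Constants may depend on $\Lambda$ and $T$, but not on $Y$ or $k$. Where stated, we also assume the linear equations
\begin{equation}\label{lin}
\bv_t-\dv(\bT-\alpha\theta\bI)=\bff,\qquad \bD^{-1}\bT_t+\bchi=\be(\bv)\qquad\text{in }\mathcal D'(Q).
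\end{equation}
Put
\[
\vartheta_k=\Tr_{2k}(\theta)-\Tr_k(\theta),\qquad \mu_k(t)=|\{\theta(t)>k\}|,\qquad \Psi_k=\Phi_k+\Phi_{k/2},\qquad r_0=1+\beta+\tfrac{2m}3 .
\]

\begin{lemat}\label{split}
Assume \eqref{frame}. There are $k_0\in\K$, $\delta>0$ and $\ell\in(2,6)$ such that for $k\in\K$, $k\ge k_0$,
\begin{equation}\label{mu}
\mu_k\le Ck^{-r_0}\Psi_k ,
\end{equation}
and $\vartheta_k=a_k+b_k$, where at each time one of the two summands vanishes and
\begin{gather*}
\|b_k\|_{L^1W^{1,2}}\le Ck^{-\delta}Y,\qquad \|\nabla a_k\|_{L^\infty L^{\ell'}}\le Ck^{-\delta},\qquad \|\nabla a_k\|_{L^{p'}(Q)}\le Ck^{-\delta}Y^{1/p'},\\
\|a_k\|_{L^p(Q)}+\|a_k\|_{L^p(0,T;L^{2p/3}(\partial\Omega))}\le Ck^{-\delta}Y^{1/p}.
\end{gather*}
In case (A) one can take $a_k=0$. In both cases $r_0>\max\{2,\beta\}$.
\end{lemat}

\begin{proof}
We have $\mu_k\le Ck^{-m}$. Choose $k_0\ge2$ such that $\mu_{k_0/2}\le|\Omega|/2$. For $k\geq k_0$, the functions $\vartheta_k$ and $\vartheta_{k/2}$ vanish on half of $\Omega$, and $\vartheta_{k/2}=k/2$ where $\theta>k$. On $\{k/2<\theta<2k\}$ we have $|\nabla\theta|^2\le Ck^{2-\beta}|\bq|^2$. The Poincar\'e and Sobolev inequalities give, at a.e. time,
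\begin{equation}\label{sob}
\|\vartheta_k\|_{W^{1,2}}^2\le Ck^{1-\beta}\Psi_k,\qquad \mu_k^{1/3}\le Ck^{-1-\beta}\Psi_k .
\end{equation}
Writing $\mu_k=\mu_k^{1/3}\mu_k^{2/3}$ we obtain \eqref{mu}. Since $\int_0^T\Psi_k\le2Y$, case (A) is complete.

In case (B) put $\bar m=\max\{m,6\beta\}=3(\gamma-\beta)$ and $r=1+\beta+2\bar m/3=1-\beta+2\gamma$. Condition \eqref{range} is equivalent to
\begin{equation}\label{range2}
p<r,\qquad r(p-2)>p(1-\beta).
\end{equation}
Comparing the two ends of \eqref{range} gives $(\gamma-1)(2\gamma+1-\beta)>0$, so $\gamma>1$. Hence $m>3(1-\beta)$ or $\beta>\frac13$, and either inequality implies $r_0>2$.

Fix a small $\eta>0$. At the times when $\Psi_k>k^{1-\beta+\eta}$ let $b_k=\vartheta_k$. Then $\|b_k\|_{W^{1,2}}\le Ck^{-\eta/2}\Psi_k$ by \eqref{sob}. At all other times let $a_k=\vartheta_k$. At such times \eqref{sob} gives $\mu_k\le Ck^{-6\beta+3\eta}$, and therefore
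\[
\mu_k\le Ck^{-\bar m+3\eta},\qquad \mu_k\le Ck^{-r+2\eta}\Psi_k .
\]
The function $a_k$ lies in $[0,k]$ and vanishes outside a set of measure $\mu_k$. By the H\"older inequality and the trace embedding $W^{1,6/5}(\Omega)\subset L^{4/3}(\partial\Omega)$,
\begin{align*}
\|a_k\|_{L^p}^p&\le k^p\mu_k\le Ck^{p-r+2\eta}\Psi_k,\\
\|a_k\|^p_{L^{2p/3}(\partial\Omega)}&\le k^{p-2}\|a_k\|^2_{L^{4/3}(\partial\Omega)}\le Ck^{p-2}\|a_k\|_{W^{1,2}}^2\,\mu_k^{2/3}\le Ck^{p-r+2\eta}\Psi_k,\\
\|\nabla a_k\|_{L^{p'}}&\le\|\nabla a_k\|_{L^2}\,\mu_k^{\frac12-\frac1p}\le Ck^{\frac{1-\beta}2-(r-2\eta)(\frac12-\frac1p)}\Psi_k^{1/p'},\\
\|\nabla a_k\|_{L^{\ell'}}&\le\|\nabla a_k\|_{L^2}\,\mu_k^{\frac12-\frac1\ell}\le Ck^{1-\beta+\frac\eta2-(\bar m-3\eta)(\frac12-\frac1\ell)} .
\end{align*}
For small $\eta$ the first three powers of $k$ are negative by \eqref{range2}. The last one tends to $1-\gamma<0$ as $\eta\to0$ and $\ell\to6$. It remains to integrate in time.
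\end{proof}

\begin{lemat}\label{work}
Assume \eqref{frame}, and in case (B) also \eqref{lin}. Then
\begin{equation}\label{tail}
\int_0^T|W_{2k}-W_k|\le Ck^{-\delta}Y\qquad\text{for }k\in\K,\ k\ge k_0 .
\end{equation}
In particular $W_k\to W$ in $L^1(0,T)$. In either case, if \eqref{lin} holds, then for $\varphi\in C_c^\infty(\overline\Omega\times(0,T))$
\begin{equation}\label{locmech}
\iint\Big(-\tfrac12\big(|\bv|^2+\bD^{-1}\bT:\bT\big)\varphi_t+\bT\bv\cdot\nabla\varphi+(\bchi:\bT^d-\bff\cdot\bv)\varphi\Big)=-\alpha\lim_{\K\ni k\to\infty}\iint\varphi\,\bv\cdot\nabla\Tr_k(\theta).
\end{equation}
\end{lemat}

\begin{proof}
We have $W_{2k}-W_k=-\alpha\io\bv\cdot\nabla(a_k+b_k)$. The part with $b_k$ is estimated using $\bv\in L^\infty L^2$, which settles \eqref{tail} in case (A).

In case (B) write $\theta=a+b$, with $a=\Tr_{k_0}(\theta)+\sum_{k\ge k_0}a_k$ and $b=\sum_{k\ge k_0}b_k$. Then $\|a\|_{L^p(Q)}\le CY^{1/p}$ and $\|b\|_{L^1W^{1,2}}\le CY$. Lemma \ref{hidden} gives $\bv=\bv^{1}+\bv^{2}+\bv^{3}$ with
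\[
\|\bv^1\|_{L^p(Q)}\le CY^{1/p},\qquad \|\bv^2\|_{L^{p'}W^{1,p'}}\le CY^{1/p'},\qquad \|\bv^3\|_{L^1L^\ell}\le CY .
\]
At a.e. time $\bv^2=\bv-\bv^1-\bv^3\in L^2$ and $a_k\in W^{1,2}\cap L^\infty$, so we may integrate by parts in the term with $\bv^2$. Traces of $W^{1,p'}(\Omega)$ lie in the dual of $L^{2p/3}(\partial\Omega)$. Hence
\begin{equation}\label{pair}
\Big|\io\bv\cdot\nabla a_k\Big|\le\|\bv^1\|_{L^p}\|\nabla a_k\|_{L^{p'}}+C\|\bv^2\|_{W^{1,p'}}\big(\|a_k\|_{L^p}+\|a_k\|_{L^{2p/3}(\partial\Omega)}\big)+\|\bv^3\|_{L^\ell}\|\nabla a_k\|_{L^{\ell'}} .
\end{equation}
Lemma \ref{split} and the H\"older inequality in time give \eqref{tail}.

To prove \eqref{locmech}, denote mollification in time by a superscript $\epsilon$. Since $\bv^\epsilon=(\bu^\epsilon)_t$ and $\bchi$ is traceless, $\varphi\bv^\epsilon(t)$ belongs to
\[
\mathcal W=\{\bw\in W^{1,p'}_0\cap L^2:\ \dv\bw\in L^2\}.
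\]
The space $C_c^\infty(\Omega)$ is dense in $\mathcal W$: extend by zero, use a partition of unity, translate inwards and mollify. By Lemma \ref{split} the series $\theta=\Tr_{k_0}(\theta)+\sum_{k\ge k_0}\vartheta_k$ converges in $L^1L^2$. So the mollified stress lies in $L^2$, and its deviator lies in $L^p$. Every element of $\mathcal W$ is therefore an admissible test function in the mollified momentum balance.

Test with $\varphi\bv^\epsilon$ and use the second equation of \eqref{lin}. The left-hand side of \eqref{locmech}, written for the mollified functions, equals
\[
\alpha\iint\theta^\epsilon\dv(\varphi\bv^\epsilon)=-\alpha\iint\varphi\,\bv^\epsilon\cdot\nabla(\Tr_{k_0}(\theta))^\epsilon-\alpha\sum_{k\ge k_0}\iint\varphi\,\bv^\epsilon\cdot\nabla\vartheta_k^\epsilon .
\]
Each term converges as $\epsilon\to0$, because $\bv$ and $\nabla\vartheta_k$ lie in $L^2(Q)$. Mollification does not increase any of the norms used above, and multiplication by $\varphi$ is bounded in the norms of the $\bv^i$. So \eqref{pair}, applied to the mollified functions, bounds the $k$-th term by $C_\varphi k^{-\delta}Y$ uniformly in $\epsilon$. We may thus pass to the limit in the series. The left-hand side converges as well.
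\end{proof}

\subsection{Boundedness of approximate solutions}

\begin{lemat}\label{bounds}
For $n>T$ the approximations satisfy \eqref{frame} with $\bchi=\bG(\theta_n,\bT_n^d)$, and with $\Lambda$ and $Y$ bounded independently of $n$. Moreover, $\bq_n$ is bounded in $L^2(Q)$, $P_n$ and $P_n/\theta_n$ in $L^1(Q)$, $\ln\theta_n$ in $L^\infty L^1\cap L^2W^{1,2}$, and $\theta_n$ in $L^r(Q)$ for every $r<r_0$.
\end{lemat}

\begin{proof}
We omit the index $n$. The bound on $\Lambda$ follows from \eqref{energy}. We have $s\le e$, and $s(\theta)\le C^{-1}\ln\theta$ for $\theta<1$. So \eqref{globentr} gives the bounds on $\bq$, $P/\theta$ and $\ln\theta$.

By Assumption \ref{assG}, and by the energy bound if $p=2$, the norms of $\bT^d$ and $\bchi$ contribute at most $C(1+\iint P)$ to $Y$. Thus $Y$ is finite by (P2), and \eqref{level} yields
\[
Y+\iint P\le C+C\sup_{k\in\K}\int_0^T|W_k| .
\]
Let $N\in\K$, $N\ge k_0$. For $k\le N$ we have $|\nabla\Tr_k(\theta)|\le CN|\bq|$, so $\int_0^T|W_k|\le CN$. For $k>N$ we add the terms estimated in \eqref{tail}. This gives
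\[
Y+\iint P\le CN+CN^{-\delta}Y .
\]
Choosing $N$ large we absorb the last term. The bound on $\theta$ in $L^r(Q)$ follows from \eqref{mu}.
\end{proof}

\subsection{Limit passage: the reverse energy inequality}\label{seclimit}
For $N\in\K$ let $h_N\in\mathcal H$ be equal to $1$ on $[0,N]$, affine on $[N,2N]$, and $0$ beyond $2N$. By Lemma \ref{bounds} the functions $s_{h_N}(\theta_n)$ are bounded in $L^2W^{1,2}$. By \eqref{ren} their time derivatives are bounded in $L^1(W^{1,4})'$. They are therefore relatively compact in $L^2(Q)$, see \cite[Corollary 4]{Si}. As $s_{h_N}$ is strictly increasing on $(0,2N]$, a diagonal subsequence of $\theta_n$ converges a.e. Its limit $\theta$ is positive and finite a.e. by the Fatou lemma.

Passing to a further subsequence we have, for every $T$,
\begin{equation}\label{conv}
\begin{gathered}
\theta_n\to\theta\ \text{ and }\ \sqrt{\kappa_n(\theta_n)}\to\sqrt{\kappa(\theta)}\ \text{ in }L^2(Q),\qquad
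s_h(\theta_n)\to s_h(\theta)\ \text{ in }L^1(Q)\quad(h\in\mathcal H),\\
\bv_n\overset{*}{\rightharpoonup}\bv,\quad \bT_n\overset{*}{\rightharpoonup}\bT\ \text{ in }L^\infty L^2,\qquad
\bq_n\rightharpoonup\bq=\sqrt{\kappa(\theta)}\nabla\ln\theta\ \text{ in }L^2(Q),\\
\bT_n^d\rightharpoonup\bT^d\ \text{ in }L^p(Q),\qquad \bG(\theta_n,\bT_n^d)\rightharpoonup\bchi\ \text{ in }L^{p'}(Q).
\end{gathered}
\end{equation}
The first line follows from the Vitali theorem. Indeed, $r_0>\max\{2,\beta\}$, the functions $\ln\theta_n$ are bounded in $L^2(Q)$, and $s_h=o(e)$ at infinity.

By (P1) and the Korn inequality, $\bu_n$ is bounded in $L^\infty W_0^{1,p'}$. The limit satisfies \eqref{lin}, and it satisfies \eqref{frame} by lower semicontinuity. Moreover, $\bv$ and $\bT$ are weakly continuous in $L^2$, $\bv(0)=\bv_0$, and
\begin{equation}\label{hooke}
\bT(t)=\bD\Big(\be(\bu(t))-\bep_0-\int_0^t\bchi\Big).
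\end{equation}

Put $\bar P=\bchi:\bT^d$. By \eqref{locmech} with $\varphi=\varphi(t)$, the function $\mathcal M$ agrees a.e. with an absolutely continuous function. Its value at $0$ is at least $\mathcal M_0$, by weak continuity and lower semicontinuity. Thus, for a.e. $t$,
\begin{equation}\label{mechineq}
\mathcal M(t)-\mathcal M_0\ge\int_0^tW+\iot(\bff\cdot\bv-\bar P).
\end{equation}

Monotonicity gives
\[
P_n\ge\bG(\theta_n,\bT_n^d):\bT^d+\bG(\theta_n,\bT^d):(\bT_n^d-\bT^d),
\]
and $\bG(\theta_n,\bT^d)$ converges strongly in $L^{p'}(Q)$. Let $\omega_n\ge0$ be uniformly bounded functions converging a.e. to $\omega$. It follows that $\liminf\iint\omega_nP_n\ge\iint\omega\bar P$. We apply this with $\omega_n$ multiplied by $\min\{1/\theta_n,L\}\mathbf 1_{\{\bar P>0\}}$, use $P_n\ge0$, and let $L\to\infty$. The result is
\begin{equation}\label{lsc}
\liminf_{n\to\infty}\iint\omega_n\frac{P_n}{\theta_n}\ge\iint\omega\frac{\bar P_+}{\theta} .
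\end{equation}
In particular $\bar P_+/\theta\in L^1(Q)$.

Let $R_k$ denote the defect of the limit in \eqref{level}:
\[
R_k(t)=\io e_k(\theta(t))-\io e_k(\theta_0)+\int_0^t(W_k-\Phi_k)-\iot\min\Big\{1,\frac k\theta\Big\}\bar P_+ .
\]

\begin{lemat}\label{super}
If $0<k<l$, then $0\le R_k\le R_l$ a.e. in $(0,T)$.
\end{lemat}

\begin{proof}
Use \eqref{ren} for the approximations with $h=h_N$ and a test function $\zeta\ge0$. The term $\sqrt{\kappa_n(\theta_n)}\,\bq_n\cdot\nabla h_N(\theta_n)$ is nonpositive and may be dropped. The product of two weakly convergent factors which remains is small:
\[
\iint|\bv_n\cdot\nabla h_N(\theta_n)|\le C\Big(\frac1N\int_0^T\Phi^n_N\Big)^{1/2}\le CN^{-1/2}.
\]
By \eqref{conv}, \eqref{lsc} and lower semicontinuity, the functions
\[
z=s_{h_N}(\theta),\quad z_0=s_{h_N}(\theta_0),\quad \bJ=h_N(\theta)\big(\sqrt{\kappa(\theta)}\,\bq-\alpha\bv\big),\quad g=h_N(\theta)\Big(|\bq|^2+\frac{\bar P_+}\theta\Big)
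\]
satisfy the hypotheses of Lemma \ref{chain} with $\epsilon=CN^{-1/2}$.

Let $h\in\mathcal H$ be nonnegative and nondecreasing, and let $N$ be so large that $h$ is constant on $[N,\infty)$. Then $h(\theta)=\Gamma(z)$ for a bounded nondecreasing function $\Gamma\ge0$. It is Lipschitz, because $\Gamma'(z)=\theta h'(\theta)/c(\theta)$. Its primitive satisfies
\[
B(z)=\int_1^\theta h(\tau)h_N(\tau)\frac{c(\tau)}{\tau}\,d\tau+\text{const}.
\]
We apply Lemma \ref{chain} and let $N\to\infty$ with $h$ fixed. For a.e. $t$ this gives
\[
\io s_h(\theta(t))-\io s_h(\theta_0)+\iot\big(\sqrt{\kappa(\theta)}\,\bq-\alpha\bv\big)\cdot\nabla h(\theta)\ge\iot\Big(|\bq|^2+\frac{\bar P_+}\theta\Big)h(\theta).
\]
The choices $h=\Tr_k$ and $h=\Tr_l-\Tr_k$ prove the lemma.
\end{proof}

\begin{lemat}\label{strong}
We have $\bv_n\to\bv$ and $\bT_n\to\bT$ strongly in $L^2(Q)$, and $\bchi=\bG(\theta,\bT^d)$. The limit satisfies \eqref{energy}, \eqref{level} and \eqref{mech}.
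\end{lemat}

\begin{proof}
In $R_k\le R_l$ drop the term $\Phi_l\ge0$ and let $l\to\infty$ in $\K$. Since $W_l\to W$ in $L^1(0,T)$,
\[
\io e(\theta(t))-\io e(\theta_0)\ge\iot\bar P_+-\int_0^tW+R_k(t).
\]
On adding \eqref{mechineq} the work $W$ cancels, and we obtain the reverse energy inequality
\begin{equation}\label{reverse}
\mathcal E(t)\ge\mathcal E_0+\iot\bff\cdot\bv+R_k(t)\qquad\text{for a.e. }t .
\end{equation}
On the other hand, lower semicontinuity and \eqref{energy} for the approximations give
\[
\int_0^T\mathcal E\le\lim_{n\to\infty}\int_0^T\mathcal E_n=\int_0^T\Big(\mathcal E_0+\iot\bff\cdot\bv\Big)dt .
\]
As $R_k\ge0$, it follows that $R_k=0$, and that \eqref{mechineq} and \eqref{reverse} are equalities for a.e. $t$. It also follows that $\int_0^T\mathcal E_n\to\int_0^T\mathcal E$. The kinetic, elastic and thermal parts of $\int_0^T\mathcal E$ are separately lower semicontinuous, so each of them converges. This gives the strong convergence of $\bv_n$ and $\bT_n$.

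Along a subsequence $\bT_n\to\bT$ a.e. By continuity of $\bG$ we get $\bchi=\bG(\theta,\bT^d)$, and hence $\bar P=P\ge0$.
\end{proof}

\subsection{Limit passage: the entropy balance and the heat equation}
Passing to a subsequence, we may assume that $\mathcal M_n(t)\to\mathcal M(t)$ and $\theta_n(\cdot,t)\to\theta(\cdot,t)$ a.e. for almost every $t$. Fix such a $t$, at which all the above identities hold, with $k$ rational.

\smallskip
\noindent{\it Convergence of the dissipation.} Since $\bv_n$ converges strongly, $\int_0^tW^n_k\to\int_0^tW_k$ for each $k$. By \eqref{tail} and Lemma \ref{bounds}, also $\int_0^tW^n\to\int_0^tW$. Comparing \eqref{mech} for the approximations and for the limit, we find $\iint_{Q_t}P_n\to\iint_{Q_t}P$. As $0\le P_n\to P$ a.e., we get $P_n\to P$ in $L^1(Q_t)$. The same comparison in \eqref{level} now gives
\begin{equation}\label{hot}
\iint_{Q_t\cap\{\theta_n>k\}}|\bq_n|^2\to\iint_{Q_t\cap\{\theta>k\}}|\bq|^2\qquad\text{for every rational }k>0 .
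\end{equation}

\noindent{\it Low temperatures.} Let $k<1$. Subtract \eqref{level}, divided by $k$, from \eqref{globentr}, both written for the approximations. The function $H_k(\theta)=\int_\theta^\infty(\frac1\tau-\frac1k)_+c(\tau)\,d\tau$ is nonnegative, so
\[
\iint_{Q_t\cap\{\theta_n\le k\}}|\bq_n|^2+\iint_{Q_t}\Big(\frac1{\theta_n}-\frac1k\Big)_+P_n\le\io H_k(\theta_{0,n})-\frac1k\int_0^tW_k^n .
\]
As $n\to\infty$, the right-hand side converges to a number not exceeding
\[
C\int_{\{\theta_0<k\}}|\ln\theta_0|+C\|\bq\mathbf 1_{\{\theta<k\}}\|_{L^2(Q_t)},
\]
and this tends to $0$ with $k$. Together with \eqref{hot}, this shows that $\bq_n\to\bq$ in $L^2(Q_t)$ and $P_n/\theta_n\to P/\theta$ in $L^1(Q_t)$.

We can now pass to the limit in every term of \eqref{ren}. The jumps of $h'$ cause no difficulty, since $\bq=0$ a.e. on each level set of $\theta$. Thus the limit satisfies \eqref{ren}, and in particular \eqref{entr}.

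\smallskip
\noindent{\it The heat equation.} By \eqref{mu}, for $k\in\K$, $k\ge k_0$,
\[
\iint_{Q\cap\{k<\theta\le2k\}}\kappa(\theta)|\nabla\theta|\le Ck^{\frac{1+\beta}2}\int_0^T(\Phi_k\mu_k)^{1/2}\le Ck^{-m/3}Y .
\]
Hence $\kappa(\theta)\nabla\theta\in L^1(Q)$. Subtracting \eqref{mech} from \eqref{energy} gives
\[
\io e(\theta(t))-\io e(\theta_0)+\int_0^tW=\iot P .
\]
Therefore \eqref{level} shows that $\int_0^t\Phi_k\to0$ as $k\to\infty$ in $\K$. The same holds for real $k\to\infty$, because $\Phi_l\le2\Phi_k$ for $k\le l\le2k$. With $h=\Tr_k$, the identity \eqref{ren} reads
\begin{multline*}
\iint\Big(-e_k(\theta)\varphi_t+\min\Big\{1,\frac k\theta\Big\}\big(\kappa(\theta)\nabla\theta\cdot\nabla\varphi-P\varphi\big)-k|\bq|^2\mathbf 1_{\{\theta>k\}}\varphi\Big)-\io e_k(\theta_0)\varphi(0)\\
=\alpha\iint\bv\cdot\nabla(\Tr_k(\theta)\varphi).
\end{multline*}
Letting $k\to\infty$ we obtain \eqref{heat}. The sum of \eqref{heat} and \eqref{locmech} is \eqref{locen}, because $\theta\bv\in L^1(Q)$.

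The flow rule follows from \eqref{hooke} and Lemma \ref{strong}. In case (A), \eqref{sob} gives $\theta\in L^2W^{1,2}$. We have also shown that the limit satisfies (P1)--(P3) with the exact momentum balance, as required for the approximation in case (B). Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{long}}\label{prooflong}

The energy is constant. By \eqref{globentr}, $\io s(\theta(t))$ is nondecreasing and bounded; write its limit as $|\Omega|s(\theta_*)$. Also, $|\bq|^2$ is integrable over $\Omega\times(0,\infty)$, and $\ln\theta(t)$ is bounded in $L^1$.

In this section the index $n$ denotes the time shift by $n$, restricted to $(0,3)$. Then $\bq_n\to0$ in $L^2(Q_3)$. The identities \eqref{level} and \eqref{mech} hold between almost any two times. So the proof of Lemma \ref{bounds} applies to the shifts, with constants independent of $n$. We pass to subsequences freely, since the limits will not depend on them.

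\smallskip
\noindent{\it The temperature and the dissipation.} As in Section \ref{seclimit}, $\theta_n$ converges a.e. and $s(\theta_n)$ converges in $L^1(Q_3)$. The limit temperature does not depend on $x$, and its total entropy is $|\Omega|s(\theta_*)$ at a.e. time. Hence it equals $\theta_*$. The condition $m<3(1+\beta)$ means $m<r_0$, so $e(\theta_n)\to e(\theta_*)$ in $L^1(Q_3)$. Consequently
\[
\mathcal M_n\to\mathcal M_*:=\mathcal E_0-|\Omega|e(\theta_*)\quad\text{in }L^1(0,3).
\]
Each $W_k^n$ tends to $0$ in $L^1(0,3)$, and by \eqref{tail} so does $W^n$. Apply \eqref{mech} between two times $t_1<1$ and $t_2>2$ at which $\mathcal M_n\to\mathcal M_*$. We get $P_n\to0$ in $L^1(Q')$, where $Q'=\Omega\times(1,2)$. By coercivity $\bT_n^d\to0$ in $L^p(Q')$. By continuity and the growth bound, $\bG(\theta_n,\bT_n^d)\to0$ in $L^{p'}(Q')$.

\smallskip
\noindent{\it The mechanical energy.} Let $U_n=(\bv_n,\pi_n)$, where $\pi_n=\frac13\tr\bT_n$. Apply Lemma \ref{hidden} on $Q'$ with
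\[
a=\sum_{k\ge N}a^n_k,\qquad b=\Tr_N(\theta_n)+\sum_{k\ge N}b_k^n .
\]
Since $p\le6$, we have $W^{1,p'}(\Omega)\subset L^2(\Omega)$. Hence
\[
\limsup_{n\to\infty}\|U_n-\mathcal SU_n\|_{L^1L^2}\le CN^{-\delta}\qquad\text{for every }N\in\K,\ N\ge k_0 .
\]
The operator $\mathcal S$ is compact and $U_n$ is bounded in $L^\infty L^2$. So $U_n$ converges strongly in $L^2(Q')$ to some $(\bv_*,\pi_*)$.

Because $\bu\in L^\infty W_0^{1,p'}$, the relation $\be(\bv_n)^d=\bG(\theta_n,\bT_n^d)+\partial_t\bT_n^d/d_1$ holds in $\R^3\times(1,2)$ for the extensions by zero. Thus $\be(\bv_*)^d=0$ in $\R^3$. By Appendix \ref{appA} all third spatial derivatives of $\bv_*$ vanish, and compact support gives $\bv_*=0$. The momentum balance then gives $\nabla\pi_*=0$. Since $\io\pi_n=d_2\io\dv\bu_n=0$, we have $\pi_*=0$. Therefore $\mathcal M_*=0$ and $\theta_*=\theta_\infty$.

\smallskip
\noindent{\it Conclusion.} By \eqref{mech}, the essential oscillation of $\mathcal M_n$ on $(1,2)$ is at most $\int_1^2|W^n|+\iint_{Q'}P_n$, which tends to $0$. Hence $\mathcal M(t)\to0$ and $\io e(\theta(t))\to|\Omega|e(\theta_\infty)$ outside a null set of times. It follows that
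\[
\io\Big(e(\theta(t))-e(\theta_\infty)-\theta_\infty\big(s(\theta(t))-s(\theta_\infty)\big)\Big)\to0 .
\]
As a function of the temperature, the integrand decreases strictly to $0$ on $(0,\theta_\infty]$ and increases strictly afterwards. So $\theta(t)\to\theta_\infty$ in measure. Together with the convergence of $\io e(\theta(t))$, this gives the convergence of $e(\theta(t))$ in $L^1$. \qed

\appendix
\section{Hidden regularity of the velocity}\label{appA}

\begin{lemat}\label{hidden}
Let the body be isotropic, $p\ge2$ and $2<\ell<6$. Let $\bv,\bT\in L^2(Q)$ solve \eqref{lin} with traceless $\bchi$ and with $\theta=a+b$. Put $U=(\bv,\pi)$, where $\pi=\frac13\tr\bT$. There is a compact linear operator $\mathcal S:L^2(Q)\to L^p(Q)$, depending only on $Q$, such that $U=\mathcal SU+U^1+U^2+U^3$ with
\begin{gather*}
\|U^1\|_{L^p(Q)}\le C\big(\|\bT^d\|_{L^p(Q)}+\|a\|_{L^p(Q)}\big),\qquad
\|U^2\|_{L^{p'}W^{1,p'}}\le C\|\bchi\|_{L^{p'}(Q)},\\
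\|U^3\|_{L^1L^\ell}\le C\big(\|\nabla b\|_{L^1L^2}+\|\bff\|_{L^1L^2}\big),
\end{gather*}
whenever the right-hand sides are finite.
\end{lemat}

\begin{proof}
The equations \eqref{lin} can be written as
\begin{equation}\label{over}
\be(\bv)^d=\bE,\qquad \pi_t=d_2\dv\bv,\qquad \bv_t-\nabla\pi=\bF,
\end{equation}
where $\bE=\bchi+\bT^d_t/d_1$ and $\bF=\dv(\bT^d-\alpha a\bI)-\alpha\nabla b+\bff$.

\smallskip
\noindent{\it Step 1. Every space-time derivative of $U$ of order four is a linear combination, with constant coefficients, of third derivatives of $\bE$ and $\bF$.} The tensor $\be=\be(\bv)$ satisfies the identities
\[
\partial_j\partial_kv_i=\partial_j\varepsilon_{ik}+\partial_k\varepsilon_{ij}-\partial_i\varepsilon_{jk},\qquad
\Delta\varepsilon_{ij}+\partial_i\partial_j\tr\be=\partial_i(\dv\be)_j+\partial_j(\dv\be)_i .
\]
Insert $\be=\bE+\frac13(\dv\bv)\bI$ in the second identity, and use its trace to eliminate $\Delta\dv\bv$. This gives
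\[
\tfrac13\partial_i\partial_j\dv\bv=\partial_i(\dv\bE)_j+\partial_j(\dv\bE)_i-\Delta E_{ij}-\tfrac12\delta_{ij}\dv\dv\bE .
\]
By the first identity, all third spatial derivatives of $\bv$ are then combinations of second derivatives of $\bE$.

This settles the fourth derivatives of $\bv$ that contain at most one time derivative. Any other contains $\partial_t^2$. The relation $\bv_{tt}=d_2\nabla\dv\bv+\bF_t$, applied at most twice, reduces it to the previous case. Finally, \eqref{over} expresses all first derivatives of $\pi$ through $\bF$ and first derivatives of $\bv$. So, for multi-indices $\nu$ of length four,
\begin{equation}\label{four}
\partial^\nu U=\sum_{|\rho|=4}\partial^\rho L_{\nu\rho}(\bT^d,a)+\sum_{|\rho|=3}\partial^\rho L'_{\nu\rho}(\bchi,\nabla b,\bff)
\end{equation}
with constant linear maps $L_{\nu\rho}$ and $L'_{\nu\rho}$.

\smallskip
\noindent{\it Step 2. Representation formula.} Since $\Omega$ is Lipschitz, $\overline Q\subset\R^4$ is covered by finitely many open sets $O$, each with a closed truncated cone $\mathcal C$ such that $y-\mathcal C\subset Q$ for all $y\in O\cap Q$. Let $\omega\in C^\infty(S^3)$ have integral $1$ and be supported in the directions of $\mathcal C$. Let $\psi$ be a smooth cut-off, equal to $1$ near the origin and with small support. Put
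\[
K_\nu(y)=\frac4{\nu!}\,\frac{y^\nu}{|y|^4}\,\omega\Big(\frac y{|y|}\Big)\psi(y),\qquad|\nu|=4 .
\]
The Taylor formula along rays shows that $\sum_\nu\partial^\nu K_\nu=\delta_0-\phi$, where $\phi$ is smooth and supported in $\mathcal C$. Hence $U=\phi*U+\sum_\nu K_\nu*\partial^\nu U$ in $O\cap Q$. By \eqref{four},
\[
U=\phi*U+\sum_{\nu,\,|\rho|=4}\partial^\rho K_\nu*L_{\nu\rho}(\bT^d,a)+\sum_{\nu,\,|\rho|=3}\partial^\rho K_\nu*L'_{\nu\rho}(\bchi,\nabla b,\bff)\quad\text{in }O\cap Q.
\]
Only values in $Q$ enter this formula, so all the functions being convolved may be extended by zero.

\smallskip
\noindent{\it Step 3. Estimates.} The kernel $K_\nu$ is compactly supported, smooth away from the origin, and homogeneous of degree zero near it. By the Calder\'on-Zygmund theorem \cite{St}, convolution with $\partial^\rho K_\nu$, $|\rho|=4$, is bounded on $L^\sigma(\R^4)$ for $1<\sigma<\infty$. This gives the bound on the terms with $\bT^d$ and $a$, which form $U^1$.

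For $|\rho|=3$ we have $|\partial^\rho K_\nu(y)|\le C|y|^{-3}$, so this kernel is integrable. By the previous paragraph, convolution with it maps $L^{p'}(\R^4)$ into $W^{1,p'}(\R^4)$. This gives the bound on the terms with $\bchi$, which form $U^2$.

At time $t$ the same kernel has $L^\sigma(\R^3)$ norm at most $C|t|^{3/\sigma-3}$ for $\sigma>1$. This is integrable in $t$ when $\sigma<\frac32$. By the Young inequality, convolution with the kernel maps $L^1L^2$ into $L^1L^\ell$ for $2<\ell<6$. This gives the bound on the remaining terms, which form $U^3$.

A smooth partition of unity glues the local decompositions, and the terms $\phi*U$ define $\mathcal S$.
\end{proof}

\section{A one-sided chain rule}

The following lemma is a variant of the convexity argument of Alt and Luckhaus \cite{AL}.

\begin{lemat}\label{chain}
Let $z\in L^2W^{1,2}$, $z_0\in L^1(\Omega)$, $\bJ\in L^2(Q)$, $g\in L^1(Q)$ and $\epsilon\ge0$. Assume that for all nonnegative $\zeta\in C_c^\infty(\overline\Omega\times[0,T))$
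\begin{equation}\label{sup}
\iint(-z\zeta_t+\bJ\cdot\nabla\zeta-g\zeta)-\io z_0\zeta(0)\ge-\epsilon\|\zeta\|_{L^\infty}.
\end{equation}
Let $\Gamma:\R\to[0,L]$ be Lipschitz and nondecreasing, and let $B'=\Gamma$. Then for a.e. $t$
\[
\io B(z(t))-\io B(z_0)+\iot\big(\bJ\cdot\nabla\Gamma(z)-g\Gamma(z)\big)\ge-L\epsilon .
\]
\end{lemat}

\begin{proof}
By density, the left-hand side of \eqref{sup} is at least $-L\epsilon$ for all $\zeta\in W^{1,2}(Q)$ which satisfy $0\le\zeta\le L$ and vanish near $t=T$.

Take $y\in C^\infty(\overline\Omega)$ and put $z(t)=y$ for $t<0$. Let $\psi:\R\to[0,1]$ be smooth, equal to $1$ near $(-\infty,0]$ and to $0$ near $[T,\infty)$. For small $\lambda>0$ use
\[
\zeta(t)=\frac1\lambda\int_{t-\lambda}^t\psi(\tau)\Gamma(z(\tau))\,d\tau .
\]
Then $\zeta(0)=\Gamma(y)$. By the convexity of $B$,
\begin{align*}
-\iint z\zeta_t&=\io y\Gamma(y)+\frac1\lambda\int_{-\lambda}^{T-\lambda}\psi(t)\io\Gamma(z(t))\big(z(t+\lambda)-z(t)\big)\,dt\\
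&\le\io\big(y\Gamma(y)-B(y)\big)+\int_0^T\frac{\psi(t-\lambda)-\psi(t)}\lambda\io B(z(t))\,dt .
\end{align*}
As $\lambda\to0$, the functions $\zeta$ stay bounded and converge to $\psi\Gamma(z)$ in $L^2W^{1,2}$. Hence
\[
-\int_0^T\psi'\io B(z)-\io B(y)+\io(y-z_0)\Gamma(y)+\iint\psi\big(\bJ\cdot\nabla\Gamma(z)-g\Gamma(z)\big)\ge-L\epsilon .
\]
Now let $y\to z_0$ in $L^1(\Omega)$. Then let $\psi$ tend to the indicator function of $(-\infty,t]$, where $t$ is a Lebesgue point of $\io B(z)$.
\end{proof}

\end{document}
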